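# A short proof of existence and comparison for the 1-Laplacian with a total variation term and $L^1$ data

Claude

*Autonomous unpublished manuscript*

**Abstract.** Latorre and Segura de León proved existence, comparison and higher summability for the problem $-\operatorname{div}(Du/|Du|)+|Du|=f$, $u|_{\partial\Omega}=0$, with $0\le f\in L^1(\Omega)$. We give short, complete proofs of all three results. Comparison follows by testing each equation once and using $a^2+b^2\ge 2ab$. Existence follows from one sequence of convex minimization problems and one chain of inequalities. Equality in that chain gives the equation, the identification of the vector field, the absence of jumps and the boundary condition simultaneously.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge2$, be bounded and open with Lipschitz boundary. We consider
$$
-\operatorname{div}\Big(\frac{Du}{|Du|}\Big)+|Du|=f\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega .
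$$
Put $T_k(s)=\max\{-k,\min\{s,k\}\}$. We use the definition of Latorre and Segura de León [LS2, Definition 3.1]. The pairing $(z,D\varphi)$ is recalled in Section 2.

**Definition.** A function $u\in BV(\Omega)$ is a *solution with datum* $f\in L^1(\Omega)$ if $D^ju=0$, the trace of $u$ vanishes, and there is $z\in L^\infty(\Omega;\mathbb R^N)$ with $\|z\|_\infty\le1$ such that
$$
-\operatorname{div}z+|Du|=f\ \text{ in }\mathcal D'(\Omega),\qquad (z,DT_k(u))=|DT_k(u)|\ \text{ for all }k>0 .
$$

**Theorem.**

**(a) Existence.** For every $0\le f\in L^1(\Omega)$ there is a nonnegative solution.

**(b) Comparison.** Let $u_1,u_2$ be solutions with data $f_1\le f_2$ in $L^1(\Omega)$. If $f_2\ge0$ and $u_2$ is bounded below, then $u_1\le u_2$. In particular, the solution in (a) is the only one that is bounded below, and it is the largest of all solutions with datum $f$.

**(c) Summability.** If $0\le f\in L^m(\Omega)$ with $1<m<N$, then the solution in (a) satisfies
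$$
\|u\|_{Nm/(N-m)}\le S_N\,\frac{m(N-1)}{N-m}\,\|f\|_m ,
$$
where $S_N$ is the Sobolev constant of $BV(\mathbb R^N)$.

These are Theorem 3.2, Theorem 3.5 with Corollary 3.6, and Theorem 4.3 of [LS2], in the numbering of the arXiv version.

**The lower bound in (b).** The comparison theorem in [LS2] does not display a lower bound. However, that paper treats solutions as nonnegative (see its Section 5), and its proof uses the boundedness of both $e^{-u_1}$ and $e^{-u_2}$ (see its Proposition 3.4).

Without such a hypothesis the statement is false. On the unit ball take
$$
u=(N-1)\log|x|\in W^{1,1}_0,\qquad z=x/|x| .
$$
Then $\operatorname{div}z=(N-1)/|x|=|\nabla u|$ and $z\cdot\nabla T_k(u)=|\nabla T_k(u)|$. So both $u$ and $0$ satisfy the Definition with $f=0$. Part (b) makes the hypothesis explicit and imposes it only on $u_2$. It also allows $f_1$ to change sign.

### Previous proofs

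For $f=0$ the equation is the level set form of the inverse mean curvature flow of Huisken and Ilmanen [HI]. Moser [Mo] constructed solutions of that flow from logarithms of $p$-harmonic functions. The Dirichlet problem above was solved by Mazón and Segura de León [MS] for $f\in L^m$ with $m>N$, then in [LS1] for $f\in L^{N,\infty}$, and in [LS2] for $f\in L^1$.

*Existence.* The proof in [LS2] adapts that of [LS1], which builds on [MS]. The conditions in the Definition are verified by separate arguments. Balducci, Oliva and Petitta [BOP] treat more general nonlinearities. They solve $p$-Laplace problems with natural growth by approximation and a fixed point theorem, and let $p\to1$. They exclude jumps by a lemma on the normal traces of $z$ along rectifiable sets. For further extensions see [Ba] and the introduction of [MOP].

*Comparison.* The proof in [LS2], itself a simplification of the uniqueness proof in [MS], has eight steps. It rests on a product rule, a slicing formula and a composition rule for pairings (statements 2.3–2.7 there). For $f=0$, the rescaling argument of [HI, Theorem 2.2] has been adapted to locally bounded $BV$ solutions by Fogagnolo, Gatti and Pluda [FGP]. Also for $f=0$ and bounded solutions, Chen and Lien [CL, Section 3] obtain a comparison estimate by combining that rescaling with the paired tests of [MS]. They test both the fluxes and exponentially weighted fluxes.

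### What is new

The contribution is the proof, which has three new ingredients.

1. **Two test functions give comparison.** With $a=e^{-u_1}$ and $b=e^{-u_2}$, we test the first equation with $(b^2-a^2)_+$ and the second with $2b(b-a)_+$. On subtraction, the terms in $|Du_2|$ cancel and those in $|Du_1|$ form a perfect square. No rescaling and no equation for $e^{-u}z$ are needed.
2. **One energy identity identifies the limit.** All conditions in the Definition follow from the equality case of the chain (10) below.
3. **One elementary approximation suffices.** A shift in Moser's substitution produces bounded approximate solutions by convex minimization, directly for $f\in L^1$.

We use no earlier existence or regularity theorem for a differential equation. We use no product, slicing or composition rule for pairings, and no interior normal traces. Apart from basic Sobolev space theory and the compactness and lower semicontinuity theorems in $BV$, everything we need is listed in the next section.

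## 2. Standard facts

Integrals without a domain are over $\Omega$. Integrals over $\partial\Omega$ involve traces and are taken with respect to $\mathcal H^{N-1}$. We write $s_+=\max\{s,0\}$. Let $X_0$ be the space of functions in $BV(\Omega)\cap L^\infty(\Omega)$ with zero trace.

**BV functions** [AFP, Chapter 3]. Let $u\in BV(\Omega)$. Its precise representative $u^*$ is defined and finite $\mathcal H^{N-1}$-a.e. It equals the approximate limit of $u$ off the jump set $J_u$, and the mean of the one-sided limits $u^\pm$ on $J_u$. The measure $|Du|$ vanishes on $\mathcal H^{N-1}$-null sets. The diffuse part $\tilde Du=Du-D^ju$ vanishes on $J_u$ and on each level set $\{u^*=t\}$.

If $g$ is Lipschitz and piecewise $C^1$ on a closed interval containing the range of $u$, then
$$
Dg(u)=g'(u^*)\,\tilde Du+\big(g(u^+)-g(u^-)\big)\,\nu_u\,\mathcal H^{N-1}\llcorner J_u ,
\tag{1}
$$
and the trace of $g(u)$ is $g$ applied to the trace of $u$.

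The extension $\bar u$ of $u$ by zero belongs to $BV(\mathbb R^N)$, and
$$
|D\bar u|=|Du|+|u|\,\mathcal H^{N-1}\llcorner\partial\Omega,\qquad \|u\|_{N/(N-1)}\le S_N\,|D\bar u|(\mathbb R^N).
\tag{2}
$$

**The pairing** [An, CF, Ca]. Suppose that $\|z\|_\infty\le1$ and that $\operatorname{div}z$ is a finite measure on $\Omega$. Then $\operatorname{div}z$ vanishes on $\mathcal H^{N-1}$-null sets. For $\varphi\in BV(\Omega)\cap L^\infty(\Omega)$, the distribution
$$
(z,D\varphi):=\operatorname{div}(\varphi z)-\varphi^*\operatorname{div}z
$$
is a measure that depends linearly on $\varphi$. It satisfies
$$
|(z,D\varphi)|\le|D\varphi|,\qquad
-\int\varphi^*\,d(\operatorname{div}z)=\int(z,D\varphi)-\int_{\partial\Omega}\varphi\,[z,\nu],
\tag{3}
$$
where the normal trace obeys $|[z,\nu]|\le1$.

## 3. Comparison

The following lemma is our only rule for testing the equation. Its proof differentiates the minimality property that Huisken and Ilmanen [HI] use to define weak solutions.

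**Lemma.** Let $u$ be a solution with datum $f$, and let $\varphi\in X_0$. Suppose that $D\varphi=\alpha\,Du+\sigma$, where $\alpha$ is a bounded Borel function and $\sigma$ is a finite vector measure. Then
$$
\Big|\int f\varphi\,dx-\int(\varphi^*+\alpha)\,d|Du|\Big|\le|\sigma|(\Omega).
$$

*Proof.* For $\psi\in X_0$ put $L(\psi)=\int f\psi\,dx-\int\psi^*\,d|Du|$. By the equation and (3), $L(\psi)=\int(z,D\psi)$. Hence $L$ is linear and $L(\psi)\le|D\psi|(\Omega)$, with equality for $\psi=T_k(u)$. So for every real $t$,
$$
tL(\varphi)=L(T_k(u)+t\varphi)-L(T_k(u))\le|DT_k(u)+tD\varphi|(\Omega)-|DT_k(u)|(\Omega).
$$
By (1), $|Du-DT_k(u)|(\Omega)=|Du|(\{|u^*|>k\})\to0$ as $k\to\infty$. If $|t|$ is so small that $1+t\alpha\ge0$, it follows that
$$
tL(\varphi)\le\big|(1+t\alpha)Du+t\sigma\big|(\Omega)-|Du|(\Omega)\le t\int\alpha\,d|Du|+|t|\,|\sigma|(\Omega).
$$
Take $t$ of each sign and divide by $|t|$. ∎

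**Proof of (b).** Choose a constant $c\le0$ with $u_2\ge c$, and put
$$
a=e^{-\max\{u_1,c\}},\qquad b=e^{-u_2}.
$$
These are bounded $BV$ functions with trace $1$. No function in this proof has a jump part, and we identify each with its precise representative. Let $E=\{u_1>u_2\}$ and $\mu_i=|Du_i|\llcorner E$. Up to $\mathcal H^{N-1}$-null sets, $E=\{b>a\}$, and $a=e^{-u_1}$ on $E$.

The test functions are
$$
A=(b^2-a^2)_+,\qquad B=(2b^2-2ab)_+ .
$$
Both belong to $X_0$, and $B-A=(b-a)_+^2\ge0$. By (1),
$$
DA=\chi_E\big(2a^2\,Du_1-2b^2\,Du_2\big),\qquad
DB=\chi_E\big((2ab-4b^2)\,Du_2+2ab\,Du_1\big).
$$
Apply the Lemma to $u_1$ and $A$ with $\alpha=2a^2\chi_E$, and to $u_2$ and $B$ with $\alpha=(2ab-4b^2)\chi_E$. This gives
$$
\int f_1A\,dx\ \ge\ \int(a^2+b^2)\,d\mu_1-\int2b^2\,d\mu_2,
\tag{4}
$$
$$
\int f_2B\,dx\ \le\ \int2ab\,d\mu_1-\int2b^2\,d\mu_2 .
\tag{5}
$$
Since $f_1A\le f_2A\le f_2B$, subtraction yields
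$$
\int(b-a)^2\,d\mu_1\le0 .
$$
As $b>a$ on $E$, we get $\mu_1=0$. The left side of (5) is nonnegative and $b>0$, so $\mu_2=0$ as well. Thus $DA=0$. Since $A$ has zero trace, (2) gives $A=0$, that is, $u_1\le u_2$. ∎

## 4. Existence

**Step 1. Approximate solutions.** For $n\in\mathbb N$ let $p=1+1/n$ and $\delta=e^{-n^2}$. Consider the convex functional
$$
J(w)=\int\big(n^{1-p}|\nabla w|^p+f\,|w-\delta|^p\big)\,dx,\qquad w\in1+W^{1,p}_0(\Omega).
$$
Since $J(1)<\infty$, the direct method gives a minimizer $w$; the second term is handled by Fatou's lemma. Truncation at the levels $\delta$ and $1$ does not increase $J$, so we may assume $\delta\le w\le1$. For $\psi\in W_0^{1,p}(\Omega)\cap L^\infty(\Omega)$, dominated convergence allows us to differentiate $J(w+t\psi)$ at $t=0$. We get
$$
\int n^{1-p}|\nabla w|^{p-2}\nabla w\cdot\nabla\psi\,dx+\int f\,(w-\delta)^{1/n}\psi\,dx=0 .
$$

Following Moser [Mo], write $w=e^{-nu_n}$. Then $u_n\in W_0^{1,p}(\Omega)$ and $0\le u_n\le n$. With $z_n=|\nabla u_n|^{p-2}\nabla u_n$ we have
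$$
n^{1-p}|\nabla w|^{p-2}\nabla w=-e^{-u_n}z_n .
$$
Taking $\psi=e^{u_n}\varphi$, we obtain for every $\varphi\in W_0^{1,p}(\Omega)\cap L^\infty(\Omega)$
$$
\int z_n\cdot\nabla\varphi\,dx+\int|\nabla u_n|^p\varphi\,dx=\int f_n\varphi\,dx,
\qquad f_n:=f\,\big(1-e^{n(u_n-n)}\big)^{1/n}.
\tag{6}
$$
Note that $0\le f_n\le f$. The choice $\varphi=1-e^{-u_n}$ gives the energy identity
$$
\int|\nabla u_n|^p\,dx=\int f_n\,(1-e^{-u_n})\,dx\le\|f\|_1 .
\tag{7}
$$

**Step 2. Weak limits.** Young's inequality gives $|\nabla u_n|\le|\nabla u_n|^p+1/n$. By (7) and (2), the zero extensions of the $u_n$ are therefore bounded in $BV(\mathbb R^N)$. Along a subsequence,

- $u_n\to u$ in $L^1(\Omega)$ and a.e., where $0\le u\in BV(\Omega)$;
- $|\nabla u_n|^p\,dx$ converges weakly-\* to a finite measure $\mu$ on the compact set $\overline\Omega$.

For $0\le\eta\in C_c(\mathbb R^N)$, lower semicontinuity gives
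$$
\int_{\mathbb R^N}\eta\,d|D\bar u|\le\liminf_n\int\eta\,|\nabla u_n|\,dx\le\int_{\overline\Omega}\eta\,d\mu .
$$
So $\mu\ge|D\bar u|$, and by (2),
$$
\mu\ge|Du|\ \text{ in }\Omega,\qquad \mu(\partial\Omega)\ge\int_{\partial\Omega}u .
\tag{8}
$$

Since $|z_n|^{n+1}=|\nabla u_n|^p$, Hölder's inequality and (7) give $\limsup_n\|z_n\|_q\le|\Omega|^{1/q}$ for every $1\le q<\infty$. Along a further subsequence, $z_n\rightharpoonup z$ in $L^2$. Then $\|z\|_q\le|\Omega|^{1/q}$ for all these $q$, so $\|z\|_\infty\le1$.

Since $u$ is finite a.e., $f_n\to f$ a.e., and hence in $L^1(\Omega)$. Put $v=1-e^{-u}\in BV(\Omega)\cap L^\infty(\Omega)$. Passing to the limit in (6) and (7) gives
$$
-\operatorname{div}z+\mu=f\ \text{ in }\mathcal D'(\Omega),\qquad \mu(\overline\Omega)=\int fv\,dx .
\tag{9}
$$
In particular, $\operatorname{div}z$ is a finite measure, and so $\mu\llcorner\Omega$ vanishes on $\mathcal H^{N-1}$-null sets.

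**Step 3. The limit is a solution.** Let $\rho=1-v^*$. Up to an $\mathcal H^{N-1}$-null set, $\rho=e^{-u^*}$ off $J_u$ and $\rho=\frac12(e^{-u^+}+e^{-u^-})$ on $J_u$. Thus $\rho>0$ holds $\mu$-a.e. in $\Omega$.

Strict convexity of the exponential gives
$$
|e^{-s}-e^{-t}|<\frac{e^{-s}+e^{-t}}2\,|s-t|\quad(s\ne t),\qquad\quad 1-e^{-s}<s\quad(s>0).
$$
By the first inequality and (1), $|Dv|\le\rho\,|Du|$, with equality only if $D^ju=0$. By the second, $v\le u$ on $\partial\Omega$, with equality only where the trace of $u$ is zero.

Now use, in this order, (9), the two parts of (3), the two inequalities just noted, and (8):
$$
\begin{aligned}
\int\rho\,d\mu+\mu(\partial\Omega)
&=\int fv\,dx-\int v^*\,d\mu=-\int v^*\,d(\operatorname{div}z)\\
&\le\int(z,Dv)+\int_{\partial\Omega}v\\
&\overset{\mathrm{(i)}}{\le}|Dv|(\Omega)+\int_{\partial\Omega}v\\
&\overset{\mathrm{(ii)}}{\le}\int\rho\,d|Du|+\int_{\partial\Omega}u\\
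&\overset{\mathrm{(iii)}}{\le}\int\rho\,d\mu+\mu(\partial\Omega).
\end{aligned}
\tag{10}
$$
The two ends are the same finite number, so equality holds throughout.

- Equality in (i) gives $(z,Dv)=|Dv|$ as measures.
- Equality in (ii) gives $D^ju=0$ and $u|_{\partial\Omega}=0$.
- Equality in (iii) gives $\mu=|Du|$ in $\Omega$, because $\rho>0$. By (9), $-\operatorname{div}z+|Du|=f$.

It remains to pass from $v$ to $T_k(u)$. Write $v=e^{-k}T_k(u)+h(u)$, where $h(s)=1-e^{-s}-e^{-k}T_k(s)$ is bounded, Lipschitz and nondecreasing on $[0,\infty)$. By (1), $|Dv|=e^{-k}|DT_k(u)|+|Dh(u)|$. Therefore
$$
0=|Dv|-(z,Dv)=e^{-k}\Big[|DT_k(u)|-(z,DT_k(u))\Big]+\Big[|Dh(u)|-(z,Dh(u))\Big].
$$
Both brackets are nonnegative measures by (3), so both vanish. This proves (a). ∎

## 5. Summability

Put $r=\frac{Nm}{N-m}$ and $q=\frac{N(m-1)}{N-m}>0$. Then
$$
q\,\frac m{m-1}=r=(q+1)\,\frac N{N-1},\qquad q+1=\frac{m(N-1)}{N-m}.
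$$
Fix $k>0$ and let $U=T_k(u)$. For $j\in\mathbb N$, the function $g_j(s)=\min\{T_k(s)^q,js\}$ is bounded, Lipschitz, piecewise $C^1$ and nondecreasing on $[0,\infty)$, and $g_j(0)=0$.

Apply the Lemma with $\varphi=g_j(u)$, $\alpha=g_j'(u^*)\ge0$ and $\sigma=0$. It gives $\int g_j(u^*)\,d|Du|\le\int fg_j(u)\,dx$. By monotone convergence as $j\to\infty$,
$$
\int(U^*)^q\,d|Du|\le\int fU^q\,dx .
$$
The function $U^{q+1}$ belongs to $X_0$. Hence (2), (1) and Hölder's inequality give
$$
\|U\|_r^{q+1}\le S_N\,|D(U^{q+1})|(\Omega)\le S_N(q+1)\int fU^q\,dx\le S_N(q+1)\,\|f\|_m\,\|U\|_r^q .
$$
Since $U$ is bounded, $\|U\|_r\le S_N(q+1)\|f\|_m$. Letting $k\to\infty$ proves (c). ∎
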